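# Bertini's theorem for Weyl algebras, enveloping algebras and free algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the linear systems with reducible general member in a complex Weyl algebra, in the enveloping algebra of a finite-dimensional Lie algebra, or in a free algebra. If such a system has no fixed factor, then the ratios of its members commute and generate the function field of a curve of genus 0 or 1. Genus 1, which is impossible for commuting variables, occurs in the first Weyl algebra. If the system contains the constants, it consists of polynomials in a single element. In particular, $P-\lambda$ is irreducible for all but finitely many scalars $\lambda$ unless $P$ is a polynomial of degree at least two in another element.

## 0. Introduction

**0.1.** Consider a finite-dimensional space of complex polynomials in commuting variables. There are two evident reasons for its general member to be reducible: the members may share a factor, or they may be binary forms of degree at least two in two fixed polynomials. Bertini's second theorem says that there is no other reason [Kl, Theorem 5.1].

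The best known special case is that $P-\lambda$ is irreducible for all but finitely many $\lambda$ unless $P$ is *composite*, that is, $P=g(F)$ with $g\in\mathbb C[t]$ and $\deg g\ge2$.

**0.2.** The same question can be asked for differential operators with polynomial coefficients, or in any domain $A$ whose units are the nonzero scalars. An element is *reducible* if it is a product of two nonscalar elements. A *linear system* is a subspace $L\subset A$ with $2\le\dim L<\infty$. It is *reducible* if its general member is. It has a *fixed factor* if $L\subset qA$ or $L\subset Aq$ for some nonscalar $q\in A$. The problem is to describe the reducible systems without a fixed factor.

For free algebras, Volčič [V1] solved it for the pencils $P-\lambda$. Recently [V2] he showed that the degree of the centralizer of a noncommutative rational function counts the components of its general eigenlevel sets, and that the nonscalar subfields of a free skew field have genus 0 or 1.

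The argument of [V1] rests on Cohn's factorization theory, and eigenlevel sets are defined by evaluation on matrices. Neither tool is available in a Weyl algebra. For Weyl and enveloping algebras, Bell, Heinle and Levandovskyy [BHL] proved that each element has finitely many factorizations. To our knowledge, no Bertini theorem was known for these algebras, even for $P-\lambda$, and none was known for general linear systems in free algebras.

**0.3.** We solve the problem for a class of algebras that we call admissible (cf. 1.1). It contains the Weyl algebras $W_n$, the enveloping algebras of finite-dimensional Lie algebras and the free algebras of finite rank. An admissible algebra comes with an embedding into a skew field $Q$.

**Theorem** (cf. 3.2, 3.3, 4.2). *Let $A$ be admissible, let $L\subset A$ be a reducible linear system without a fixed factor, and let $0\ne P_0\in L$.*

1. *The ratios $P_0^{-1}P$, $P\in L$, commute and generate the function field of a curve $X$.*
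2. *There are a commutative subfield $E\subset Q$, finite over $\mathbb C(X)$, and a nonzero $q\in A$ such that a general member of $L$ factors in $A$ as*
$$(P_0uq^{-1})\cdot(qv),\qquad u,v\in E,$$
*with nonscalar factors. If $\dim L=2$, then $E\neq\mathbb C(X)$.*
3. *The genus of $X$ is 0 or 1. Both values occur for $A=W_1$.*

**0.4.** If $L$ contains the constants, the answer does not involve the skew field.

**Theorem** (cf. 3.4). *Let $A$ be admissible. A linear system $L\ni1$ is reducible if and only if there is $F\in A$ with $L\subset\mathbb C[F]$ and $L\ne\mathbb C+\mathbb CF$.*

**Corollary** (cf. 4.1). *For a nonscalar $P\in A$, the element $P-\lambda$ is reducible for infinitely many $\lambda\in\mathbb C$ if and only if $P$ is composite in $A$.*

**Remark.** We also bound the number of exceptional $\lambda$, but crudely. Stein's commutative bound $\deg P-1$ [St] fails in $W_1$ (cf. 4.1), and we do not determine the sharp one.

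**0.5.** The main tool is the eigenvalue problem $T\psi=\lambda\psi$, where $T$ is a ratio of two members of $L$ and $\lambda$ is transcendental. The corresponding module is simple over $\mathbb C(\lambda)$, and its splitting over finite extensions is governed by the centralizer of $T$. This is a skew field version of the technique that Braverman, Etingof and Gaitsgory use for complete commuting families of differential operators [BEG, 1.6, 2.1, 2.2]. Corollary 2.2 below is a form of Makar-Limanov's commutativity theorem (see [BEG, Section 6]). Theorem 0.4 also uses a theorem of Pakovich and Muzychuk on permutation groups [PM].

**0.6.** Section 1 introduces families of factorizations, and Section 2 treats the generic eigenvalue problem. In Section 3 we reduce the question to algebraic curves. Section 4 contains examples. Sections 5, 6 and 7 supply three postponed proofs, and the Appendix collects auxiliary facts.

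**0.7. Notation.** The ground field is $\mathbb C$, and unadorned tensor products are over $\mathbb C$. For a finite-dimensional vector space $U$, $\mathbb P(U)$ is the space of lines in $U$. For subspaces $U,V$ of an algebra, $UV$ is the span of the products. The curve of a function field is its smooth projective model. A ring is *reduced* if it has no nonzero nilpotents. Statements are cited by the number of their subsection.

## 1. Linear systems and their factorizations

**1.1.** By a valuation of a skew field $Q$ over $\mathbb C$ we mean a homomorphism $\nu:Q^\times\to\mathbb Z$, trivial on $\mathbb C^\times$, with $\nu(a+b)\ge\min(\nu(a),\nu(b))$. The associated graded ring $\operatorname{gr}Q$ is a domain.

**Definition.** An algebra $A$ is *admissible* if

(a) it has an exhaustive algebra filtration $\mathbb C=A_{\le0}\subset A_{\le1}\subset\cdots$ by finite-dimensional subspaces whose associated graded ring is a domain;

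(b) it is embedded in a valued skew field $Q$ with commutative $\operatorname{gr}Q$.

No compatibility between (a) and (b) is required. The degree defined by (a) is additive on products, so the units of $A$ are scalars.

**1.2. First examples.**

**a.** Suppose that (a) holds and that $\operatorname{gr}A$ is commutative and finitely generated. Then $A$ is a noetherian domain. Its skew field of fractions satisfies (b), with $\nu(a^{-1}b)=\deg a-\deg b$. This covers $W_n$ with the Bernstein filtration and $U(\mathfrak g)$ for $\dim\mathfrak g<\infty$.

**b.** A free algebra of finite rank satisfies (a) for the usual degree. It is the enveloping algebra of a free Lie algebra. By Cohn's theorem [Co] (see also [Li]), for any Lie algebra $\mathfrak g$ the negative of the PBW degree extends to a valuation of a skew field containing $U(\mathfrak g)$, whose graded ring consists of the homogeneous fractions of $S(\mathfrak g)$. Hence (b) holds.

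**1.3.** Let $U,V\subset Q$ be nonzero finite-dimensional subspaces. Since $Q$ has no zero divisors, multiplication defines a morphism
$$\mu:\mathbb P(U)\times\mathbb P(V)\to\mathbb P(UV).$$
The bundle $\mu^*\mathcal O(1)=\mathcal O(1,1)$ is ample, so $\mu$ is finite. (The finiteness of its fibres is also proved in [BHL].)

**Definition.** A *factorization* of a linear system $L$ is an irreducible closed subvariety $Y\subset\mathbb P(U)\times\mathbb P(V)$ with $\mu(Y)=\mathbb P(L)$ whose projections span $U$ and $V$. We call $U,V$ its *spans*. It is *trivial* if $\dim U=1$ or $\dim V=1$.

**Lemma.** *Let $A$ be admissible, and let $\delta$ be the largest degree of a member of a linear system $L\subset A$. One of the following holds.*

1. *The reducible members lie in a proper closed subset of $\mathbb P(L)$.*
2. *All members of degree $\delta$ are reducible, and $L$ has a factorization with $U\subset A_{\le a}$ and $V\subset A_{\le\delta-a}$ for some $0<a<\delta$. If $L$ has no fixed factor, this factorization is nontrivial.*

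*Proof.* A member of degree $\delta$ is reducible exactly when it lies in the image of $\mathbb P(A_{\le a})\times\mathbb P(A_{\le\delta-a})$ for some $0<a<\delta$. These images are closed. If none of them contains $\mathbb P(L)$, we are in case (1).

Otherwise take a component of $\mu^{-1}\mathbb P(L)$ mapping onto $\mathbb P(L)$, and pass to its spans. If one of the spans is a line, it is generated by an element of positive degree, which is a fixed factor. $\square$

## 2. The generic eigenvalue problem

**2.1.** Let $Q$ be as in 1.1(b), and let $T\in Q\setminus\mathbb C$. Then $T$ is transcendental over $\mathbb C$. Put $K=\mathbb C(T)$ and let $Z$ be the centralizer of $T$ in $Q$. It is a skew field containing $K$ in its centre. In general it is noncommutative and of infinite dimension over $K$.

**Theorem.** *For every finite field extension $K'/K$, the ring $Z\otimes_KK'$ is reduced.*

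We prove this in Section 5. The ring $Z\otimes_KK'$ is artinian, so the theorem shows that it is a finite product of skew fields. In particular, its idempotents are central, and each left ideal is generated by one of them.

**2.2.** Let $E(T)$ be the set of elements of $Z$ that are algebraic over $K$.

**Corollary.** *$E(T)$ is a subfield of the centre of $Z$.*

*Proof.* Let $y\in E(T)$ and $K'=K(y)$. Choose bases $(f_j)$ and $(f_j^*)$ of $K'/K$ that are dual for the trace form. Then $\sum f_j^*\otimes f_j$ is the separability idempotent of $K'\otimes_KK'\subset Z\otimes_KK'$. By 2.1 it commutes with $Z\otimes1$, so each $f_j^*$ is central in $Z$. Hence $y$ is central. Thus $E(T)$ is the algebraic closure of $K$ in the centre of $Z$. $\square$

**2.3.** Let $K'$ be a finite extension of a rational function field $\mathbb C(\lambda)$, and put $R=Q\otimes K'$.

**Proposition.** *Every left ideal of $R$ containing $T-\lambda$ has the form $Q\cdot I$, where $I$ is an ideal of the commutative ring $E(T)\otimes K'$.*

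*Proof.* Identify $K$ with $\mathbb C(\lambda)$ by $T\mapsto\lambda$. The kernel of the multiplication $K\otimes K\to K$ is generated by $T\otimes1-1\otimes T$. Therefore
$$N:=R/R(T-\lambda)=Q\otimes_KK'.$$

Regard $Q$ as a module over $Q\otimes K$, with $Q$ acting on the left and $K$ on the right. This module is simple, and $N$ is a direct sum of $[K':K]$ copies of it. Evaluation at $1$ gives
$$\operatorname{Hom}_{Q\otimes K}(Q,N)=Z\otimes_KK'\subset N.$$
Consequently any $R$-submodule $N'\subset N$ equals $Q\cdot J$, where $J=N'\cap(Z\otimes_KK')$.

The set $J$ is a left ideal of $Z\otimes_KK'$, so by 2.1 it is generated by a central idempotent $e$. Such an idempotent lies in $Z_0\otimes_KK'$, where $Z_0$ is the centre of $Z$.

Write $K'=K[t]/(f)$. The idempotents of $Z_0[t]/(f)$ correspond to the monic factors of $f$ over $Z_0$, and the coefficients of these factors are algebraic over $K$. Hence $e\in E(T)\otimes_KK'$. Take for $I$ the preimage in $E(T)\otimes K'$ of the ideal generated by $e$. $\square$

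## 3. Reducible systems come from curves

**3.1.** We begin with a pencil $L=\mathbb CP_0+\mathbb CP_1\subset Q$. Put $T=P_0^{-1}P_1$.

**Proposition.** *Let $Y$ be a factorization of $L$ with spans $U,V$.*

1. *There is $q\in Q^\times$ such that $P_0^{-1}Uq$ and $q^{-1}V$ lie in $E(T)$.*
2. *If for some $q$ both spaces lie in $\mathbb C(T)$, then $Y$ is trivial.*

*Proof.* The variety $Y$ is a curve. Let $K'$ be its function field, and define $\lambda\in K'$ by $\mu(y)=[P_1-\lambda(y)P_0]$. The generic point of $Y$ gives elements $\mathbf u\in U\otimes K'$ and $\mathbf v\in V\otimes K'$ with
$$\mathbf u\mathbf v=P_1-\lambda P_0.$$
Their coefficients in a $\mathbb C$-basis of $K'$ span $U$ and $V$ respectively.

For a point $c$ of the normalization of $Y$, expansion in a local parameter embeds $R=Q\otimes K'$ in the Laurent series ring $Q((t))$. Let $\operatorname{ord}_c$ be the resulting order. It is additive on products, so $R$ is a domain. An element of $R$ with nonnegative order at every $c$ lies in $Q$, because $Y$ is complete.

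The left ideal $R\mathbf v$ contains $T-\lambda=P_0^{-1}\mathbf u\mathbf v$. By Proposition 2.3, $R\mathbf v=Q\cdot I$ for an ideal $I\subset E(T)\otimes K'$. Choose a basis $(d_\alpha)$ of $Q$ as a right $E(T)$-space, with $d_0=1$. Then $R\mathbf v=\bigoplus d_\alpha I$, so
$$\mathbf v=\sum_\alpha d_\alpha\mathbf v_\alpha,\qquad \mathbf v_\alpha\in I\subset R\mathbf v.$$

Take $\alpha$ with $\mathbf v_\alpha\ne0$, and write $\mathbf v_\alpha=r\mathbf v$ with $r\in R$. The element $\mathbf v_\alpha$ is obtained from $\mathbf v$ by applying a $\mathbb C$-linear map $Q\to E(T)$ to its coefficients. Hence $\operatorname{ord}_c\mathbf v_\alpha\ge\operatorname{ord}_c\mathbf v$, and so $\operatorname{ord}_cr\ge0$, for every $c$. Thus $r\in Q^\times$.

Put $q=r^{-1}$, $\mathbf v'=q^{-1}\mathbf v$ and $\mathbf u'=P_0^{-1}\mathbf uq$. Then $\mathbf v'\in E(T)\otimes K'$ and
$$\mathbf u'\mathbf v'=T-\lambda.\tag{1}$$
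Expand $\mathbf u'=\sum d_\alpha\mathbf u'_\alpha$ with $\mathbf u'_\alpha\in E(T)\otimes K'$. By (1), $\mathbf u'_\alpha\mathbf v'=0$ for $\alpha\ne0$. So $\mathbf u'\in E(T)\otimes K'$, which proves the first assertion.

In the situation of the second assertion, (1) holds in $\mathbb C(T)\otimes K'$. This ring is the localization of $K'[T]$ at the elements $T-c$, $c\in\mathbb C$. The element $T-\lambda$ is prime in it, and the units are the pure tensors of nonzero elements. So $\mathbf u'$ or $\mathbf v'$ is a pure tensor, and the corresponding span is a line. $\square$

**3.2. Theorem.** *Let $Y$ be a nontrivial factorization of a linear system $L$, with spans $U,V$. Let $0\ne P_0\in L$ and $0\ne q\in V$. Then the spaces*
$$U_0=P_0^{-1}Uq,\qquad V_0=q^{-1}V$$
*generate a commutative field $E$ of transcendence degree one, which contains $L_0=P_0^{-1}L$. If $\dim L=2$, then $L_0$ does not generate $E$.*

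*Proof.* By repeated use of Lemma A.1, some pencil in $L$ has a factorization with the same spans $U,V$. Proposition 3.1 gives $T\in Q\setminus\mathbb C$ and $p',q'\in Q^\times$ with
$$U\subset p'E(T)q'^{-1},\qquad V\subset q'E(T).$$
Then $L\subset UV\subset p'E(T)$. In particular $P_0\in p'E(T)$ and $q\in q'E(T)$, so $U_0,V_0\subset E(T)$.

Since $L_0\subset U_0V_0$ and $\dim V_0\ge2$, the first assertion follows. The last one is Proposition 3.1(2). $\square$

Together with Lemma 1.3, this proves parts (1) and (2) of Theorem 0.3.

**3.3.** Let $X$ be the curve of the field generated by $L_0$.

**Theorem.** *In the situation of 3.2, the genus of $X$ is at most one.*

The proof is in Section 6.

**3.4. Theorem.** *Let $A$ be admissible and let $L\ni1$ be a reducible linear system in $A$. Then there is $F\in A$ with $L\subset\mathbb C[F]$ and $L\neq\mathbb C+\mathbb CF$.*

The proof is in Section 7. Conversely, the general member of such a system has degree at least two in $F$, so it is reducible. This gives Theorem 0.4.

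## 4. Examples and applications

**4.1. The pencil $P-\lambda$.** Let $P\in A$ have degree $\delta\ge1$, and put $h_a=\dim A_{\le a}$.

**Corollary.** *If $P$ is composite, then $P-\lambda$ is reducible for all $\lambda$. Otherwise it is reducible for at most*
$$\sum_{a=1}^{\delta-1}\binom{h_a+h_{\delta-a}-2}{h_a-1}$$
*values of $\lambda$.*

*Proof.* The first assertion is clear. If $P$ is not composite, then $L=\mathbb C+\mathbb CP$ is not reducible, by Theorem 3.4. So the preimage of $\mathbb P(L)$ in $\mathbb P(A_{\le a})\times\mathbb P(A_{\le\delta-a})$ is finite. This preimage is a linear section of a Segre variety. By the refined Bézout theorem [Fu, 12.3], its cardinality is at most the degree of that variety, which is the displayed binomial coefficient. $\square$

For a lower bound, take $P=a(x)\partial+x\in W_1$, where $a$ has $\delta-1\ge1$ roots, all simple. This operator has order one, so it is not composite. For a root $\alpha$ of $a$, the element $x-\alpha$ is a left factor of $P-\alpha$. Since $P=\partial\circ a-a'+x$, it is also a right factor of $P-(\alpha-a'(\alpha))$. For general $a$ this gives $2(\delta-1)$ exceptional values, twice Stein's commutative bound.

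**4.2. An elliptic system.** Genus 0 occurs in $W_1$ for the span of $1,x,x^2$. We now construct a system of genus 1.

Dixmier [Di, §5] found a subalgebra $B\subset W_1$ isomorphic to $\mathcal O(\widetilde X\setminus\{o\})$, where $\widetilde X$ is an elliptic curve with origin $o$. Let $\eta$ be a point of order two and $\tau$ the translation by $\eta$. Let $\varphi:\widetilde X\to X=\widetilde X/\langle\tau\rangle$ be the quotient map. Choose $b\in B$ with divisor $4\eta-4o$, and put
$$L=b\cdot\varphi^*H^0(X,\mathcal O(4\varphi(o)))\subset B.$$

**Proposition.** *The system $L$ is reducible and has no fixed factor in $W_1$. Its ratios generate the elliptic field $\mathbb C(X)$.*

*Proof.* A general $f\in H^0(X,\mathcal O(4\varphi(o)))$ has four zeros, different from $\varphi(o)$, with sum zero. Lift them to points $x_1,\dots,x_4\in\widetilde X$. After changing $x_4$ by $\eta$ if necessary, their sum is zero.

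Hence some $v\in B$ has divisor $\sum x_i-4o$. After rescaling $v$, we have $\varphi^*f=v\,\tau^*v$. So $b\,\varphi^*f=(b\,\tau^*v)\,v$ is a product of two nonconstant elements of $B$.

The members of $L$ have no common zero on $\widetilde X\setminus\{o\}$. Therefore $1\in BL=LB$, which excludes a fixed factor in $W_1$. The last assertion holds because $4\varphi(o)$ is very ample. $\square$

For polynomials in commuting variables this cannot happen, since a curve dominated by an affine space is rational.

**4.3. Condition 1.1(b) cannot be dropped.** Let $A$ be generated by $x_1,x_2,x_3$, with $x_ix_j=-x_jx_i$ for $i\ne j$. It satisfies 1.1(a), and
$$\sum c_i^2x_i^2=\Big(\sum c_ix_i\Big)^2.$$
So the span of the $x_i^2$ is reducible. It has no fixed factor, because a factor of $x_i^2$ is a scalar multiple of a power of $x_i$. Yet its ratios generate a field of transcendence degree two.

## 5. Proof of the reducedness theorem

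**5.1.** We prove Theorem 2.1. The completion of $Q$ is a valued skew field with the same graded ring, and passing to it only enlarges $Z$. So we may assume that $Q$, and hence $Z$, is complete. The ring $\operatorname{gr}Z\subset\operatorname{gr}Q$ is a commutative domain.

We use the following observation twice. If a ring has an exhaustive separated filtration, indexed by a discrete subgroup of $\mathbb R$, with reduced associated graded ring, then it is reduced. Indeed, the leading term of a nonzero nilpotent would be a nonzero nilpotent.

**5.2.** Suppose first that $\nu$ is trivial on $K$. Choose a basis $(f_i)$ of $K'/K$, and filter $Z\otimes_KK'$ by the function
$$\sum z_i\otimes f_i\longmapsto\min_i\nu(z_i).$$
The associated graded ring is $(\operatorname{gr}Z)\otimes_KK'$. It is reduced, because $\operatorname{gr}Z$ is a commutative domain and $K'/K$ is separable.

**5.3.** Suppose now that $\nu$ is nontrivial on $K=\mathbb C(T)$. Its restriction to $K$ is a positive multiple of the order at a point of $\mathbb P^1$. The closure of $K$ is therefore a central subfield $\mathbb C((s))\subset Z$, with $\nu(s)>0$.

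By Puiseux's theorem, $\mathbb C((s))\otimes_KK'$ is a product of fields $\mathbb C((s))[y]/(y^e-s)$. So $Z\otimes_KK'$ is a product of rings $Z[y]/(y^e-s)$, with $y$ central. Filter such a ring by
$$\sum_{i=0}^{e-1}z_iy^i\longmapsto\min_i\big(\nu(z_i)+i\,\nu(s)/e\big).$$
The associated graded ring is $(\operatorname{gr}Z)[y]/(y^e-\bar s)$, where $\bar s\neq0$ is the leading term of $s$. It embeds in $\operatorname{Frac}(\operatorname{gr}Z)[y]/(y^e-\bar s)$, which is reduced since $y^e-\bar s$ is separable. $\square$

## 6. Proof of the genus theorem

**6.1.** We prove Theorem 3.3. If $\dim L=2$, then $X$ is rational. Assume that $\dim L\ge3$.

Let $\varphi:\widetilde X\to X$ be the map of curves given by $\mathbb C(X)\subset E$, and let $r$ be its degree. We view $Y$ as a factorization of $L_0$ with spans $U_0,V_0$.

A general projection of a projective curve to the plane is birational onto its image. By Lemma A.1 we may therefore replace $L_0$ by a three-dimensional subspace that maps $X$ birationally onto a plane curve, keeping $U_0$ and $V_0$. Then $Y$ is a surface.

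The spaces $U_0,V_0$ define base-point-free linear systems on $\widetilde X$, and $L_0$ defines one on $X$. Denote their members by $D_u$, $D_v$ and $D_f$. For $y=([u],[v])\in Y$ and $f=uv$ we have
$$D_u+D_v=\varphi^*D_f.\tag{2}$$
Indeed, the difference of the two sides does not depend on $y$, and for general $y$ all three divisors avoid any given point.

**6.2. Lemma.** *There are a disc $\Delta\subset X$ evenly covered by $\varphi$, with sections $s_1,\dots,s_r$, and numbers $\varepsilon_k\in\{0,\pm1\}$, not all zero, such that*
$$\sum_k\varepsilon_k\,s_k^*\omega=0\qquad\text{for all }\omega\in H^0(\widetilde X,\Omega^1).$$

*Proof.* Let $p\in X$ be general, and let $[f_0]$ be the tangent line at $p$. This is the only member with $D_{f_0}\ge2p$. Since the characteristic is zero,
$$D_{f_0}=2p+p_3+\dots+p_n,$$
where the points are distinct and are not branch points of $\varphi$.

Fix $x\in\varphi^{-1}(p)$. The closed subsets $\{x\in D_u\}$ and $\{x\in D_v\}$ of $Y$ are nonempty, because both projections of $Y$ have positive dimension. By (2), their union is the preimage of a line in $\mathbb P(L_0)$. This is the support of an ample divisor on an irreducible projective surface, so it is connected.

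Hence the two subsets have a common point $y_0=([u_0],[v_0])$. By (2), it lies over $[f_0]$, and $x$ has multiplicity exactly one in $D_{v_0}$.

Take a small disc $\Delta$ around $p$. For $(p_1,p_2)\in\Delta^2$, the line $f$ through $p_1,p_2$ is close to $f_0$, and every line close to $f_0$ arises in this way. The remaining points of $D_f$, and their preimages in $\widetilde X$, are single-valued functions of $f$ near $f_0$.

Let $O\subset\mathbb P(L_0)$ be a dense Zariski open set over which $Y$ is an unramified covering and $\varphi^*D_f$ is reduced. Take $y=([u],[v])$ close to $y_0$ and lying over $O$, with corresponding points $p_1,p_2$. For each $k$, the divisor $D_v$ contains as many of the two points $s_k(p_1),s_k(p_2)$ as the multiplicity of $s_k(p)$ in $D_{v_0}$. For the sheet through $x$, it contains exactly one.

The part of $\Delta^2$ lying over $O$ is the complement of a proper analytic subset, so it is connected. Join $(p_1,p_2)$ to $(p_2,p_1)$ in it. This gives a loop in $O$, whose lift to $Y$ joins $y$ to a point $([u'],[v'])$. Along the lift, $D_v$ moves continuously inside the reduced divisor $\varphi^*D_f$. Therefore
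$$D_v-D_{v'}=\sum_k\varepsilon_k\big(s_k(p_1)-s_k(p_2)\big),$$
with $\varepsilon_k\in\{0,\pm1\}$ not all zero. This divisor is principal.

As $y$ varies in a small open set, the $\varepsilon_k$ stay constant and $(p_1,p_2)$ fills an open subset of $\Delta^2$. Apply Abel's theorem and differentiate with respect to $p_1$. This gives the required identity on an open subset of $\Delta$, hence on $\Delta$. $\square$

**6.3.** Let $\widehat X\to X$ be the Galois closure of $\varphi$, with group $G$. Write $\rho:\widehat X\to\widetilde X=\widehat X/H$. Choose a section $\hat s:\Delta\to\widehat X$. Then $s_k=\rho\circ g_k\circ\hat s$, where the cosets $Hg_k$ are distinct.

For any holomorphic 1-form $\theta$ on $\widehat X$, the form $\sum_{h\in H}h^*\theta$ is the pull-back of a holomorphic form on $\widetilde X$. Lemma 6.2 therefore gives
$$\sum_k\sum_{h\in H}\varepsilon_k\,(hg_k)^*\theta=0.$$
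Thus a nonzero element of $\mathbb C[G]$ annihilates $H^0(\widehat X,\Omega^1)$.

By the Chevalley–Weil formula [CW], each irreducible representation $\sigma$ of $G$ occurs in this space with multiplicity at least $(g(X)-1)\dim\sigma$. If $g(X)\ge2$, the action of $\mathbb C[G]$ is therefore faithful. Hence $g(X)\le1$. $\square$

## 7. Proof of the composition theorem

**7.1.** We prove Theorem 3.4. Since $1\in L$, there is no fixed factor, and Lemma 1.3 gives a nontrivial factorization with spans $U,V\subset A$. A point of it lying over $[1]$ is a pair of units of $A$, so $1\in V$.

Apply Theorem 3.2 with $P_0=q=1$. It shows that $U$ and $V$ generate a commutative subalgebra $B\subset A$ of transcendence degree one. We have $L\subset B$, and every member of $L$ of maximal degree is a product of two nonconstant elements of $B$.

Let $\widetilde X$ be the curve of $\operatorname{Frac}B$. By Lemma A.2, the elements of $B$ have poles only at one point $\infty\in\widetilde X$, and the degree is proportional to the pole order. Fix a point $x_0\ne\infty$.

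The algebra $B$ need not be normal, and $\widetilde X$ need not be rational. We have to find $F$ in $B$ itself.

**7.2. Proposition.** *Let $P\in B$ be such that $P-\lambda$ is a product of two nonconstant elements of $B$ for all $\lambda$. Then $P=g(F)$ with $F\in B$ and $\deg g\ge2$.*

*Proof.* Let $n$ be the pole order of $P$, and put $z=P^{1/n}$ near $\infty$. Then $1/z$ is a local coordinate. Let $\zeta=e^{2\pi i/n}$. For large $|t|$, the fibre $P^{-1}(t^n)$ consists of points $a_j(t)$, $j\in\mathbb Z/n$, with $z(a_j(t))=\zeta^jt$. In this numbering, the monodromy group $G$ of $P$ contains the cycle $j\mapsto j+1$.

The algebra $B$ is admissible. By Lemma 1.3, there is a curve of factorizations $P-\lambda=uv$ into nonconstant elements of $B$. For general $\lambda$, the zeros of $v$ form a nonempty proper subset of $P^{-1}(\lambda)$, and monodromy permutes the subsets so obtained.

This gives a nonempty $G$-stable family $\mathcal S$ of nonempty proper subsets of $\mathbb Z/n$ with the following property. For $S\in\mathcal S$ and all large $|t|$, there is $v_t\in B$ with
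$$\operatorname{div}v_t=\sum_{j\in S}a_j(t)-|S|\cdot\infty,\qquad v_t(x_0)=1.$$
Put $\widehat S(k)=\sum_{j\in S}\zeta^{-jk}$.

**Claim.** *If $S\in\mathcal S$, $k\ge1$ and $\widehat S(k)\ne0$, then $B$ contains an element $F$ with $F=z^k+O(1)$ at $\infty$.*

The construction is that of the classical Faber polynomials. The divisor $\sum_{j\in S}a_j(t)$ depends holomorphically on $1/t$, and equals $|S|\cdot\infty$ at $t=\infty$. So $v_t$ is a holomorphic function of $1/t$ with values in a finite-dimensional subspace of $B$, and $v_\infty=1$. Hence
$$\log v_t=\sum_{k\ge1}c_kt^{-k},\qquad c_k\in B.$$

Fix a small closed disc $\{|z|\ge R\}$ around $\infty$. For large $|t|$, the function
$$v_t\Big/\prod_{j\in S}\Big(1-\frac{z}{\zeta^jt}\Big)$$
is holomorphic and nowhere zero on this disc. Its logarithm therefore contains no positive powers of $z$. On the boundary circle, that logarithm equals, up to a constant,
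$$\sum_{k\ge1}\Big(c_k+\frac{\widehat S(k)}{k}z^k\Big)t^{-k}.$$
So $c_k=-\widehat S(k)z^k/k+O(1)$, which proves the Claim.

By Corollary A.3, there is a factorization $n=dk$ with $d\ge2$ such that $G$ permutes the residue classes modulo $d$, and $\widehat S(k)\ne0$ for some $S\in\mathcal S$. Let $F\in B$ be given by the Claim.

The residue classes define a factorization of the map $P$,
$$\widetilde X\xrightarrow{\ \psi\ }X'\longrightarrow\mathbb P^1,\qquad\deg\psi=k.$$
The curve $X'$ has a single point over infinity, with local coordinate $z^{-k}$. The function $F'=\frac1k\operatorname{Tr}_\psi F$ equals $z^k+O(1)$ at that point and is regular elsewhere. Hence $F'$ is an isomorphism $X'\to\mathbb P^1$, and $P$ is a polynomial of degree $d$ in $\psi^*F'$. Finally, $F-\psi^*F'$ has no poles, so it is constant. $\square$

**7.3.** It remains to show that one $F$ serves for all of $L$. We use approximate roots.

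Fix a local coordinate $1/w$ at $\infty$, and let $n$ be the largest pole order in $L$. Let $L_1\subset L$ be the affine hyperplane of elements with leading term $w^n$.

Proposition 7.2 applies to each $P\in L_1$. So there is a divisor $d\ge2$ of $n$ such that $P=g_P(F_P)$, with $F_P\in B$ and $\deg g_P=d$, for a Zariski dense set of $P\in L_1$. Normalize $F_P$ to have leading term $w^{n/d}$ and to vanish at $x_0$. Then $g_P$ is monic and
$$F_P=P^{1/d}+O(1)\quad\text{at }\infty.$$

The principal part of $P^{1/d}$ depends polynomially on $P\in L_1$. Taking the principal part is an injective linear map on the elements of $B$ that vanish at $x_0$. Hence $F_P$ extends to a polynomial map $L_1\to B$.

The coefficients of $g_P$ are found by successively subtracting multiples of powers of $F_P$ from $P$, so they too extend polynomially. By density, the identity $P=g_P(F_P)$ holds on all of $L_1$.

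Restrict this identity to an affine line $P+sP'$ in $L_1$:
$$P+sP'=\sum_{i=0}^dg_i(s)F(s)^i,\qquad g_d=1.$$
Let $e$ be the degree of $F(s)$ in $s$. Its leading coefficient is a nonzero element of $B$ vanishing at $x_0$. It is therefore nonconstant, and its powers are linearly independent. So the right side has degree
$$\max_i(\deg g_i+ie)\ge de$$
in $s$. As $d\ge2$, this forces $e=0$.

Thus $F=F_P$ does not depend on $P$. Since $L_1$ spans $L$, we get $L\subset\mathbb C[F]$. Since $d\geq 2$, we have $L\ne\mathbb C+\mathbb CF$. $\square$

## Appendix

**A.1. Lemma.** *Let $Y$ be a nontrivial factorization of $L$ with spans $U,V$, and let $\dim L\ge3$. Then a general hyperplane $L'\subset L$ has a factorization with the same spans.*

*Proof.* Let $\pi:Y'\to\mathbb P(L)$ be the finite map from the normalization of $Y$. Let $\mathcal A$ and $\mathcal B$ be the pull-backs to $Y'$ of $\mathcal O(1)$ from $\mathbb P(U)$ and $\mathbb P(V)$. Then $\pi^*\mathcal O(1)=\mathcal A\otimes\mathcal B$, and
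$$U^*\subset H^0(Y',\mathcal A),\qquad V^*\subset H^0(Y',\mathcal B).$$

By the classical Bertini theorems [Jo, Théorème 6.3], the divisor $\pi^*\mathbb P(L')$ is reduced and irreducible for general $L'$. Suppose that a nonzero element of $V^*$ vanishes on it. Dividing by the equation of the divisor gives a nonzero section of $\mathcal A^{-1}$. Multiplication by this section embeds $U^*$ in $H^0(Y',\mathcal O)=\mathbb C$, contrary to $\dim U\ge2$.

So the image of the divisor in $Y$ spans $V$. By symmetry it spans $U$. $\square$

**A.2. Lemma.** *Let $A$ satisfy 1.1(a), and let $B\subset A$ be a finitely generated commutative subalgebra of transcendence degree one. Let $\widetilde X$ be the curve of $\operatorname{Frac}B$. There is a point $\infty\in\widetilde X$ such that $B\subset\mathcal O(\widetilde X\setminus\{\infty\})$ and the degree on $B$ is a positive multiple of the pole order at $\infty$.*

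*Proof.* The function $-\deg$ extends to a nontrivial valuation of $\operatorname{Frac}B$ over $\mathbb C$. This defines the point $\infty$, and every nonconstant element of $B$ has a pole there.

Suppose that some element of $B$ has a pole at $x\ne\infty$. Then the normalization of $B$ contains the infinite-dimensional space $\mathcal O(\widetilde X\setminus\{x\})$. Since $B$ has finite codimension in its normalization, it contains a nonconstant element of this space. That element has no pole at $\infty$, a contradiction. $\square$

**A.3.** Let $G$ be a group of permutations of $\mathbb Z/n$ containing $j\mapsto j+1$. Let $\mathcal D(G)$ be the set of divisors $d$ of $n$ such that $G$ permutes the residue classes modulo $d$. For $d\in\mathcal D(G)$, let $M_d\subset\mathbb Q^n$ consist of the $d$-periodic vectors that are orthogonal to all $f$-periodic vectors, for every proper divisor $f$ of $d$ lying in $\mathcal D(G)$.

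**Theorem** (Pakovich–Muzychuk [PM, Theorem 3.1]). *Every $G$-invariant subspace of $\mathbb Q^n$ is a direct sum of some of the spaces $M_d$.*

**Corollary.** *Let $\mathcal S$ be a nonempty $G$-stable family of nonempty proper subsets of $\mathbb Z/n$. Then $\widehat S(n/d)\ne0$ for some $S\in\mathcal S$ and some $d\in\mathcal D(G)$ with $d\ge2$.*

*Proof.* The span $M$ of the indicator vectors of the sets in $\mathcal S$ is $G$-invariant. It is not contained in the space $M_1$ of constant vectors. So it contains $M_d$ for some $d\ge2$.

The vector $\chi=(\zeta^{jn/d})_j$ is $d$-periodic, and it is orthogonal to the $f$-periodic vectors for all proper divisors $f$ of $d$. Thus $\chi\in M\otimes\mathbb C$. Its Hermitian product with the indicator vector of $S$ is $\widehat S(n/d)$, and these products cannot all vanish. $\square$
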